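\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\ez}{\epsilon}
\newcommand{\cone}{\mathscr C}
\DeclareMathOperator*{\esup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Everywhere differentiability of absolute minimizers]
{An elementary proof of the everywhere differentiability of absolute
minimizers for strictly convex $C^{1,1}$ Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\in C^{1,1}_{\rm loc}(\rn)$ be strictly convex. We show, directly from
the definition, that absolute minimizers for $H$ are differentiable at every
point. This contains the theorem of Peng, Miao and Zhou for locally strongly
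convex and concave Hamiltonians. The proof maximizes one explicit function of
two points and a scale. It uses no regularization and no theory of partial
differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $H:\rn\to\rr$ be convex and let $\Omega\subset\rn$ be a
domain. Put
$$\mathcal F_H(u,V)=\esup_{x\in V}H(Du(x)).$$
Following Aronsson \cite{a67}, we call $u\in W^{1,\infty}_{\rm loc}(\Omega)$
an absolute minimizer for $H$, and write $u\in AM_H(\Omega)$, if
$\mathcal F_H(u,V)\le\mathcal F_H(v,V)$ for every domain $V\Subset\Omega$ and
every $v\in W^{1,\infty}_{\rm loc}(V)\cap C(\overline V)$ that agrees with $u$
on $\partial V$. For existence and uniqueness, and for the relation to the
Aronsson equation
\begin{equation}\label{aronsson}
\sum_{i,j=1}^nH_{p_i}(Du)H_{p_j}(Du)u_{x_ix_j}=0,
\end{equation}
we refer to \cite{j93,bjw,cwy,acjs}.

When $H(p)=\frac12|p|^2$, the absolute minimizers are the $\infty$-harmonic
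functions. Crandall-Evans \cite{ce} showed that their blow-up limits are
linear. In the plane, Savin \cite{s05} proved that they are $C^1$, and
Evans-Savin \cite{es08} that they are $C^{1,\alpha}$. In all dimensions,
Evans-Smart proved everywhere differentiability by estimating the solutions of
a regularized equation, with the maximum principle in \cite{es11a} and with an
adjoint method in \cite{es11b}. A recent preprint of OpenAI \cite{oai} gives
interior $C^{1,\alpha}$ estimates for $n\ge3$, again for this particular $H$.

For more general $H$, the linearity of blow-up limits and the planar
$C^1$-regularity are due to Wang-Yu \cite{wy} and Peng-Wang-Zhou \cite{pwz}.
For $n\ge3$, Peng-Miao-Zhou \cite{pmz} proved everywhere differentiability when
$H$ is \emph{locally strongly convex and concave}: on each ball,
$H(p)-\frac\lambda2|p|^2$ and $\frac\Lambda2|p|^2-H(p)$ are convex for some
$\lambda,\Lambda>0$. They smooth $H$, add a viscosity term to
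\eqref{aronsson}, construct boundary barriers in order to pass to the limit,
and estimate the Green function of the linearized equation. We know of no
other proof of their theorem.

The aim of this paper is to give a short proof that needs none of these steps.
We assume only that
\begin{enumerate}
\item[(H1)] $H$ is strictly convex and belongs to $C^{1,1}_{\rm loc}(\rn)$.
\end{enumerate}
A locally strongly convex and concave $H$ satisfies (H1), since locally the
Hessians of its mollifications lie between $\lambda I$ and $\Lambda I$. The
next two statements therefore contain Theorems 1.1 and 1.2 of \cite{pmz}, where
coercivity is a standing assumption.

\begin{thm}\label{main}
Let $H$ satisfy {\rm(H1)} and let $\Omega\subset\rn$ be a domain. Then every
$u\in AM_H(\Omega)$ is differentiable at every point of $\Omega$.
\end{thm}

\begin{thm}\label{main2}
Let $H$ be coercive and satisfy {\rm(H1)}. Let $u\in AM_H(\rn)$ satisfy
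$|u(x)|\le A(1+|x|)$ for some constant $A$. Then, as $r\to\infty$, $u(rx)/r$
converges locally uniformly to a linear function $e\cdot x$, and
$H(e)=\mathcal F_H(u,\rn)$.
\end{thm}

Condition (H1) also admits $\sum_i|p_i|^\alpha$ with $2<\alpha<\infty$, which
is not locally strongly convex. The range $1<\alpha<2$, raised as a question in
\cite{pmz}, is not covered.

By Remark \ref{reduction} below, we may work under two further assumptions:
\begin{enumerate}
\item[(H2)] $H(p)/|p|\to\infty$ as $|p|\to\infty$;
\item[(U)] $u$ is $M$-Lipschitz on all of $\rn$, with $M>0$, and
$u\in AM_H(\Omega)$.
\end{enumerate}

\begin{rem}\label{reduction}
(i) In Theorem \ref{main} we obtain (U) by shrinking $\Omega$ to a ball and
taking a Lipschitz extension of $u$. In Theorem \ref{main2}, (U) holds by
Corollary \ref{growth}. Now $\widetilde H(p)=H(p)+(|p|-M)_+^2$ satisfies (H1)
and (H2). Since $\widetilde H\ge H$, with equality for $|p|\le M$, we have
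$u\in AM_{\widetilde H}(\Omega)$, and it suffices to prove the theorems for
$\widetilde H$.

(ii) The functions $u(rx)/r$, $r>0$, and $\check u(x)=-u(-x)$ satisfy (U) with
the same $H$ and $M$, in $r^{-1}\Omega$ and in $-\Omega$ respectively. The
function $u(x)-a\cdot x$ is an absolute minimizer for $H(\cdot+a)$.
\end{rem}

Section 2 deduces both theorems from (a) and (c) of the following ingredients.
All three are proved in full.
\begin{enumerate}
\item[(a)] The linear approximation property (Lemma \ref{linear}). This is
known \cite{ce,wy,pwz}. In Section 3 we follow the argument of Crandall-Evans,
using comparison with cones \cite{ceg,gwy} and the monotonicity of Hopf-Lax
slopes \cite{js,acjs}.

\item[(b)] A pointwise form of \eqref{aronsson}, valid wherever $u$ has a
supergradient or a subgradient (Lemma \ref{three} in Section 4). It is a
variant of the finite difference inequality used for uniqueness by
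Armstrong-Smart \cite{as} and in \cite{acjs}.

\item[(c)] A flatness estimate for $u$ itself (Theorem \ref{flat}), deduced
from (b) in Section 5.
\end{enumerate}

The plan of combining (a) with a flatness estimate is that of Evans-Smart
\cite{es11a}. So is the idea of putting a large multiple of $(u-a\cdot x)^2$
into the function to be maximized. Gradient bounds by doubling of variables go
back to Ishii-Lions \cite{il} and Barles \cite{b91}, and a related argument
with three points bounds the midpoint defect of flat $\infty$-harmonic
functions in \cite[Section 2]{oai}. The new point here is to state flatness as
a Euclidean Lipschitz bound for $u-c\cdot x$, where $c$ is the center of a
suitable ball. The usual quadratic penalty then works for every $H$ satisfying
(H1), and (b) takes the place of the theorem on sums.

\section{Proofs of Theorems \ref{main} and \ref{main2}}

Assume (H1), (H2) and (U). We first state the two results that are needed.

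\begin{lem}\label{linear}
Let $0\in\Omega$ and $u(0)=0$, and put $u_r(x)=u(rx)/r$. Suppose that
$r_j\to0$, or that $\Omega=\rn$ and $r_j\to\infty$. If $u_{r_j}\to w$ locally
uniformly, then $w(x)=a\cdot x$ for a vector $a$ with
$$H(a)=\lim_{j\to\infty}\mathcal F_H(u,B(0,r_j)).$$
\end{lem}

For $a\in\rn$ define
$$Z_a=\{p\in\rn:\ (p-a)\cdot DH(p)=0\}.$$
The flatness estimate says that if $u$ is close to $a\cdot x$, then its slopes
at all smaller scales lie almost in the convex hull of $Z_a$.

\begin{thm}\label{flat}
Let $B(c,R)$ be an open ball containing $Z_a$. There is $\tau>0$, depending
only on $H,M,a,c,R$, with the following property. If $u$ satisfies {\rm(U)}
with $\Omega=B(0,1)$, and $|u(x)-a\cdot x|\le\tau$ in $B(0,1)$, then
\begin{equation}\label{flat-eq}
u(x)-u(0)\le c\cdot x+R|x|\quad\text{for all }x\in B(0,1).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
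We may assume that the point under consideration is $0$ and that $u(0)=0$. Let
$r\to0$ for Theorem \ref{main}, and $r\to\infty$ for Theorem \ref{main2}. By
the Arzel\`a-Ascoli theorem and Lemma \ref{linear}, it suffices to show that
any two subsequential limits $a\cdot x$ and $b\cdot x$ of $u_r$ coincide.
Since $\mathcal F_H(u,B(0,r))$ is monotone in $r$, we know that $H(a)=H(b)$.
Suppose that $a\ne b$.

\medskip\noindent{\it Step 1.} We separate $b$ from $Z_a$ by a ball. If
$p\in Z_a$ and $p\ne a$, strict convexity gives
$$H(a)>H(p)+DH(p)\cdot(a-p)=H(p).$$
Thus $Z_a$ is a compact subset of the convex set $\{H<H(a)\}\cup\{a\}$, which
does not contain $b$. The convex hull of $Z_a$ is therefore compact and omits
$b$. Choose a unit vector $\nu$ and $\delta>0$ with $\nu\cdot(b-p)\ge\delta$
on $Z_a$, and let $c=b-s\nu$. For large $s$,
$$|p-c|^2\le|p-b|^2-2s\delta+s^2<s^2=|b-c|^2\quad\text{for all }p\in Z_a.$$
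Hence $Z_a\subset B(c,R)$ for some $R<|b-c|$.

\medskip\noindent{\it Step 2.} Let $u_{r_j}\to a\cdot x$. For all large $j$,
Theorem \ref{flat} applies to $u_{r_j}$ and gives
$$u(x)\le c\cdot x+R|x|\quad\text{in }B(0,r_j).$$
So this inequality holds near $0$ if $r_j\to0$, and in all of $\rn$ if
$r_j\to\infty$. Its right side is homogeneous of degree one, so in either case
it passes to the limit $b\cdot x$. Thus $(b-c)\cdot x\le R|x|$ for all $x$,
which contradicts $R<|b-c|$.
\end{proof}

\begin{rem}
If $H(p)=\frac12|p|^2$, then $Z_a$ is the sphere with diameter $[0,a]$, and
Theorem \ref{flat} gives $|Du(0)|^2\le a\cdot Du(0)+o(1)$ as $\tau\to0$. This
is a qualitative form of the estimate of \cite{es11a}. Whether the maximum
principle approach of that paper extends to Hamiltonians without a Hilbert
structure was left open in \cite[Remark 2.6(ii)]{pmz}. Section 5 shows that a
two-point version of it does.
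\end{rem}

\section{Proof of Lemma \ref{linear}}

The results of this section are known. We prove them so that the whole argument
rests on the definition of $AM_H$.

Up to and including Corollary \ref{growth}, we only need $H$ to be convex and
coercive and $u\in AM_H(\Omega)$. For $k\ge\min H$ let
$$\cone_k(z)=\max\{p\cdot z:\ H(p)\le k\}.$$
This function is Lipschitz, and its gradient, where it exists, is a maximizing
$p$. Hence $H(D\cone_k)\le k$ a.e. If $H(Du)\le k$ a.e.\ in an open set
containing the open segment from $x$ to $y$, then
\begin{equation}\label{segment}
u(y)-u(x)\le\cone_k(y-x),
\end{equation}
by integration along almost every nearby parallel segment and continuity.

\begin{lem}\label{cones}
Let $x\in\Omega$ and $v=u(x)+\cone_k(\cdot-x)$. If $V\Subset\Omega$ is open,
$u>v$ in $V$ and $u=v$ on $\partial V$, then $V$ is empty.
\end{lem}

\begin{proof}
Comparing $u$ with $v$ in each component of $V$ gives $H(Du)\le k$ a.e.\ in
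$V$. Suppose that $y\in V$. Since $x\notin V$, the segment from $y$ to $x$ has
a first point $z\in\partial V$. By \eqref{segment},
$u(y)\le v(z)+\cone_k(y-z)=v(y)$, a contradiction.
\end{proof}

\begin{cor}\label{growth}
If $\Omega=\rn$ and $|u(x)|\le A(1+|x|)$, then $u$ is Lipschitz on $\rn$.
\end{cor}

\begin{proof}
Take $k=\max_{|p|\le A+1}H(p)$, so that $\cone_k(z)\ge(A+1)|z|$. For each $x$
the set $\{u>u(x)+\cone_k(\cdot-x)\}$ is bounded, and hence empty by Lemma
\ref{cones}.
\end{proof}

From now on we assume (H1), (H2) and (U). Let
$L(\xi)=\max_p\{p\cdot\xi-H(p)\}$. Since $H$ is $C^1$, strictly convex and
superlinear, so is $L$ \cite[Theorem 26.6]{r}, and
\begin{equation}\label{young}
L(\xi)+H(p)\ge p\cdot\xi,\quad\text{with equality}\iff\xi=DH(p)\iff p=DL(\xi).
\end{equation}
In particular $\cone_k(t\xi)\le t[L(\xi)+k]$ for $t>0$. Define the slopes
$$S_t(x)=\max_{\xi\in\rn}\Big\{\frac{u(x+t\xi)-u(x)}t-L(\xi)\Big\},\qquad t>0.$$
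Fix $N$ such that $L(\xi)>M|\xi|+L(0)$ whenever $|\xi|\ge N$. Comparison with
$\xi=0$ shows that the maximum is attained, that every maximizer has $|\xi|<N$,
and that $S_t(x)\ge-L(0)=\min H$.

\begin{lem}\label{monotone}
If $B(x,Nt)\Subset\Omega$ and $0<s<t$, then $S_s(x)\le S_t(x)$.
\end{lem}

\begin{proof}
Assume that $x=0$ and $u(0)=0$, and let $k>S_t(0)$. The function
$$g(s,z)=s[L(z/s)+k]=\max_p\{p\cdot z+s[k-H(p)]\}$$
is convex in $s>0$. Moreover $g(s,\cdot)\ge\cone_k$ and $g(t,\cdot)\ge u$. It
suffices to show that the open set
$$V=\{z:\ u(z)>g(s,z)\text{ for some }s\in(0,t]\}$$
is empty, for then $S_s(0)\le k$. Clearly $u>\cone_k$ in $V$, so $0\notin V$.
Also $V\subset B(0,Nt)$, by the choice of $N$ and because $L(0)+k>0$.

For $z\ne0$, the maximum defining $\cone_k(z)$ is attained at a unique point
$p(z)$, which is therefore continuous in $z$. As $H(p(z))=k>\min H$, the
Lagrange multiplier rule gives $z=\sigma(z)DH(p(z))$ with $\sigma$ positive and
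continuous. By \eqref{young}, $g(\sigma(z),z)=\cone_k(z)$, so $\sigma(z)$
minimizes $g(\cdot,z)$.

If $z\in V$, then $g(s,z)<g(t,z)$ for some $s<t$, and convexity forces
$\sigma(z)<t$. Hence every $z\in\partial V\setminus\{0\}$ has $\sigma(z)\le t$.
Since such a $z$ is not in $V$, we get $u(z)\le g(\sigma(z),z)=\cone_k(z)$.
Thus $u=\cone_k$ on $\partial V$, and $V$ is empty by Lemma \ref{cones}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Write $k(r)=\mathcal F_H(u,B(0,r))$ and $k=\lim_jk(r_j)$. Suppose that
$B(0,r+Nt)\Subset\Omega$. If $u$ is differentiable at $x\in B(0,r)$, then
\eqref{young} and Lemma \ref{monotone} give
$$H(Du(x))\le\lim_{s\to0}S_s(x)\le S_t(x)\le S_t(0)+2Mr/t.$$
Together with \eqref{segment}, this shows that
$k(r)-2Mr/t\le S_t(0)\le k(Nt)$. Take $r=t^2$ as $t\to0$ in the first case of
the lemma, and $r=\sqrt t$ as $t\to\infty$ in the second. In both cases we
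conclude that $S_{r_jt}(0)\to k$ for each fixed $t>0$.

The same holds for $\check u$. Taking limit points of maximizers, we find for
all $t,s>0$ vectors $\xi_t,\eta_s$ with
$$w(t\xi_t)=t[L(\xi_t)+k],\qquad w(-s\eta_s)=-s[L(\eta_s)+k].$$
On the other hand, \eqref{segment} gives in the limit
\begin{equation}\label{wbound}
w(y)-w(x)\le t\Big[L\Big(\frac{y-x}t\Big)+k\Big]
\quad\text{for all }x,y\in\rn,\ t>0.
\end{equation}
Using this for the points $-s\eta_s$, $t\xi_t$ and the time $t+s$, we get
$$tL(\xi_t)+sL(\eta_s)\le(t+s)L\Big(\frac{t\xi_t+s\eta_s}{t+s}\Big).$$
By strict convexity, all $\xi_t$ and $\eta_s$ equal one vector $\xi$. Hence
$w(t\xi)=t[L(\xi)+k]$ for every $t\in\rr$. Now \eqref{wbound}, applied to the
pairs $(x,t\xi)$ and $(-t\xi,x)$, reads
$$t[L(\xi)-L(\xi-x/t)]\le w(x)\le t[L(\xi+x/t)-L(\xi)].$$
Letting $t\to\infty$ gives $w(x)=a\cdot x$ with $a=DL(\xi)$. Finally,
$H(a)=a\cdot\xi-L(\xi)=k$ by \eqref{young}.
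\end{proof}

\section{A pointwise form of the Aronsson equation}

Equation \eqref{aronsson} says that the second derivative of $u$ in the
direction $DH(Du)$ vanishes. The next lemma expresses this by second
differences.

\begin{lem}\label{three}
Let $x\in\Omega$, $p\in\rn$ and $E(z)=u(x+z)-u(x)-p\cdot z$.
\begin{enumerate}
\item[(i)] If $E(z)\le o(|z|)$ as $z\to0$, then for small $\ez>0$ there are
vectors $z^\pm=z^\pm(\ez)$ such that
$$z^\pm=\pm\ez DH(p)+o(\ez),\qquad E(z^\pm)=o(\ez),\qquad E(z^+)+E(z^-)\ge0.$$
\item[(ii)] If $-E(z)\le o(|z|)$, the same holds with $E(z^+)+E(z^-)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\zeta=DH(p)$ and $z^-=-\ez\zeta$. Let $\xi=\xi(\ez)$ be a maximizer
for $S_{2\ez}(x+z^-)$, so that $|\xi|<N$, and put $z^+=z^-+2\ez\xi$. By Lemma
\ref{monotone},
$$\frac{u(x+z^+)-u(x+z^-)}{2\ez}-L(\xi)\ge S_\ez(x+z^-)
\ge\frac{u(x)-u(x+z^-)}\ez-L(\zeta).$$
Since $z^++z^-=2\ez(\xi-\zeta)$ and $L(\zeta)=p\cdot\zeta-H(p)$, this
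rearranges to
$$E(z^+)+E(z^-)\ge2\ez[L(\xi)+H(p)-p\cdot\xi]\ge0.$$
Each term on the left is at most $o(\ez)$, because $z^\pm=O(\ez)$. Hence both
terms are $o(\ez)$ and the bracket tends to $0$. By the equality case of
\eqref{young}, $\xi\to\zeta$, that is, $z^+=\ez\zeta+o(\ez)$.

(ii) Apply (i) to $\check u$ at $-x$, where the remainder is $-E(-z)$. If
$\check z^\pm$ are the resulting vectors, take $z^\pm=-\check z^\mp$.
\end{proof}

\section{Proof of Theorem \ref{flat}}

Replacing $u,H,c,M$ by $u-a\cdot x$, $H(\cdot+a)$, $c-a$, $M+|a|$, we may
assume that $a=0$. Since $0\in Z_0$, we have $|c|<R$. Put
$$K=M+|c|,\qquad\theta=\tfrac14(R^2-|c|^2)>0.$$
Below, $C$ denotes constants depending only on $H,M,c,R$.

Let $\tau\in(0,\theta)$ be small. Suppose that $|u|\le\tau$ in $B(0,1)$ and
that \eqref{flat-eq} fails at a point $x_0$. We shall find a vector $p$ with
\begin{equation}\label{goal}
|p|\le M,\qquad|p-c|\ge R-C\tau,\qquad[p\cdot DH(p)]^2\le C\tau.
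\end{equation}
This proves the theorem. Indeed, if such vectors existed for arbitrarily small
$\tau$, they would accumulate at a point of $Z_0\setminus B(c,R)$, and this set
is empty.

\medskip\noindent{\it Step 1.} For $x,y\in\overline{B(0,1)}$ and $t>0$ define
$$\Phi(x,y,t)=u(x)-u(y)-c\cdot(x-y)-\frac{|x-y|^2}{2t}
-t\Big[\frac{R^2}2+2K^2|y|^2-\frac{u(x)^2}\tau\Big].$$
We show that $\Phi$ has an interior maximum. The failure of \eqref{flat-eq}
gives $\Phi(x_0,0,|x_0|/R)>0$. Note that
$\frac12R^2-u(x)^2/\tau\ge\frac12|c|^2+\theta$. So the bound $|u|\le\tau$ and
the Lipschitz bound give, respectively,
\begin{align*}
\Phi&\le2\tau-\frac{|x-y+tc|^2}{2t}-\theta t\le2\tau-\theta t,\\
\Phi&\le K|x-y|-\frac{|x-y|^2}{2t}-2K^2t|y|^2\le K^2t\Big(\frac12-2|y|^2\Big).
\end{align*}
Hence $\{\Phi\ge\delta\}$ is compact for each $\delta>0$, and $\Phi$ attains a
positive maximum. From now on $(x,y,t)$ denotes a maximum point. The same
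bounds show that
$$t<2\tau/\theta,\qquad|y|<1/2,\qquad|x-y|<2Kt.$$
For small $\tau$ we thus have $x,y\in B(0,1)$ and $t<1/4$.

\medskip\noindent{\it Step 2.} We use the first order conditions at the
maximum. Define $\mu$, $p$ and $q$ by
$$\mu=1+\frac{2tu(x)}\tau,\qquad\mu p=c+\frac{x-y}t,\qquad q=\mu p-4K^2ty.$$
Here $|\mu-1|\le2t<1/2$. Put
$$E(z)=u(x+z)-u(x)-p\cdot z,\qquad F(w)=u(y+w)-u(y)-q\cdot w.$$
For small $z$ and $w$ we have $\Phi(x+z,y+w,t)\le\Phi(x,y,t)$. On expanding the
squares, this is exactly
\begin{equation}\label{expand}
\mu E(z)-F(w)+\frac t\tau[p\cdot z+E(z)]^2\le\frac{|z-w|^2}{2t}+2K^2t|w|^2.
\end{equation}
Taking $w=0$ gives $E(z)\le o(|z|)$, and taking $z=0$ gives $-F(w)\le o(|w|)$.
Since $u$ is $M$-Lipschitz, it follows that $|p|,|q|\le M$. Therefore
\begin{equation}\label{pq}
|p-q|\le|\mu-1||p|+4K^2t|y|\le Ct.
\end{equation}
Moreover, $\partial_t\Phi=0$ reads
$$|\mu p-c|^2=\frac{|x-y|^2}{t^2}=R^2+4K^2|y|^2-\frac{2u(x)^2}\tau\ge R^2-2\tau.$$
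As $|\mu p-p|\le2Mt\le C\tau$, we obtain $|p-c|\ge R-C\tau$.

\medskip\noindent{\it Step 3.} It remains to prove the last inequality in
\eqref{goal}. Lemma \ref{three}(i) at $x$ and Lemma \ref{three}(ii) at $y$
provide vectors
$$z^\pm=\pm\ez DH(p)+o(\ez),\qquad w^\pm=\pm\ez DH(q)+o(\ez)$$
with $E(z^\pm)=o(\ez)$ and
$$\mu[E(z^+)+E(z^-)]-[F(w^+)+F(w^-)]\ge0.$$
Add the inequalities \eqref{expand} for $(z^+,w^+)$ and $(z^-,w^-)$, divide by
$2t\ez^2$, and let $\ez\to0$ with $\tau,x,y,t$ fixed. The result is
$$\frac{[p\cdot DH(p)]^2}\tau\le\frac{|DH(p)-DH(q)|^2}{2t^2}+2K^2|DH(q)|^2.$$
Since $DH$ is Lipschitz on $\overline{B(0,M)}$, the right side is at most $C$
by \eqref{pq}. This proves \eqref{goal}, and with it Theorem \ref{flat}. \qed

\end{document}
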